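\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\barA{\overline{\cA}}
\def\barM{\overline{\cM}}
\def\wt{\widetilde}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
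\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Effective tautological classes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tautological classes on a toroidal compactification of the moduli space of principally polarized abelian varieties are effective in every positive characteristic prime to the level. They are exactly the non-negative combinations of the $2^g$ Schubert classes of the Lagrangian Grassmannian. This extends van der Geer's theorem that the $g$ Chern classes of the Hodge bundle are effective. The cycles are built from the Hodge--Tate map on a Galois cover of level $p^3$. The construction works on any family that lifts to characteristic zero, with no transversality hypothesis. In particular, $\lambda_g\lambda_{g-1}$ is effective on $\barM_g$ in every positive characteristic. We do not decide the older question of whether this class is represented by a complete subvariety of $\cM_g$.
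\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

\subsection{Hodge classes and complete subvarieties}

The Chern classes $\lambda_i=c_i(\bE)$ of the Hodge bundle govern much of the geometry of the moduli spaces $\cA_g$ of principally polarized abelian varieties and $\cM_g$ of curves. We note three reasons to ask when a polynomial in these classes is represented by an effective cycle.

\begin{enumerate}
\item Some of them come from natural loci. In characteristic $p$, van der Geer \cite{vdg} showed that the locus of $p$-rank at most $g-i$ has class
\begin{equation*}
(p-1)(p^2-1)\cdots(p^i-1)\lambda_i.
\end{equation*}
The classes of all Ekedahl--Oort strata are polynomials in the $\lambda_i$, see \cite{evdg} and, for other Shimura varieties, \cite{wz}. Cooper--Goldring \cite{cg} conjecture that Chern classes of Hodge bundles are always non-negative combinations of strata, and prove several cases.

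\item The answer depends on the characteristic. The locus of $p$-rank $0$ is a complete subvariety of $\cA_g$ of codimension $g$. Keel--Sadun \cite{ks} proved that no such subvariety exists over $\bC$ when $g\ge3$.

\item The question is tied to complete families of smooth curves. A complete subvariety of $\cM_g$ has dimension at most $g-2$, by Diaz \cite{diaz} over $\bC$ and by Looijenga \cite{looijenga} in general. The class $\lambda_g\lambda_{g-1}$ on $\barM_g$ has dimension $g-2$, is non-zero, and vanishes on the boundary \cite{faber}. It is therefore the natural candidate for the class of a subvariety attaining the bound.
\end{enumerate}

Two obvious approaches do not go far beyond the $\lambda_i$ themselves. The $p$-rank loci are nested, so they cannot be intersected properly to represent products such as $\lambda_g\lambda_{g-1}$. The positivity theorems of Fulton--Lazarsfeld \cite{fl} do not apply, because $\bE$ is not nef in characteristic $p$ when $g\ge2$, see \cite{mb}.

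\subsection{The tautological ring}

Fix $N\ge3$, and let $\barA$ be a smooth projective toroidal compactification, over $\bZ[\zeta_N,1/N]$, of the moduli space $\cA$ of principally polarized abelian $g$-folds with full level $N$ structure. The ring generated by the $\lambda_i$ on $\barA$ is isomorphic to the Chow ring of the Lagrangian Grassmannian $\LG_g$. It therefore has a basis of \textit{Schubert classes} $\sigma_\mu$, indexed by the strict partitions $\mu$ with parts at most $g$. For example,
\begin{equation*}
\sigma_{(i)}=\lambda_i,\qquad \sigma_{(2,1)}=\lambda_1\lambda_2-2\lambda_3,\qquad \sigma_{(g,g-1)}=\lambda_g\lambda_{g-1}.
\end{equation*}
A tautological class makes sense on every fiber of $\barA$, so one may ask:

\begin{question}\label{main_question}
Which tautological classes are effective in every positive characteristic?
\end{question}

Our main theorem is a complete answer.

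\begin{thm}\label{main_thm}
Let $\alpha=\sum_\mu a_\mu\sigma_\mu$ be a homogeneous tautological class, with $a_\mu\in\bQ$. The following are equivalent.
\begin{enumerate}[(a)]
\item $a_\mu\ge0$ for all $\mu$.
\item $\alpha$ is effective on every fiber $\barA_{\overline{\bF}_p}$, for $p\nmid N$.
\item $\alpha$ is pseudo-effective on a fiber $\barA_{\overline{\bF}_p}$ for infinitely many $p$.
\end{enumerate}
Moreover, if $\mu_1=g$, then $\sigma_\mu$ is represented on $\barA_{\overline{\bF}_p}$ by a positive combination of complete subvarieties of $\cA_{\overline{\bF}_p}$.
\end{thm}

In particular, every monomial in the $\lambda_i$ and every Schur polynomial of $\bE$ is effective. For a single prime $p$, there are effective classes that violate (a), see Example \ref{a_number_example}.

The implication (a)$\Rightarrow$(b) is a special case of Theorem \ref{general_thm}, which applies to the reduction of any projective family of semi-abelian varieties. This matters for curves, where one cannot simply restrict a cycle from $\barA$, as it may meet the Torelli locus in excess dimension.

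\begin{thm}\label{curves_thm}
Let $g\ge2$ and let $p$ be any prime. Every Schubert class $\sigma_\mu$ is effective on $\barM_{g,\overline{\bF}_p}$. In particular, $\lambda_g\lambda_{g-1}$ is represented by an effective cycle supported on the locus of curves of compact type and $p$-rank $0$.
\end{thm}

\subsection{Galois covers}

The idea is to pass to a Galois cover and change the integral model of the Hodge bundle there. On the cover of level $p^3$, the Hodge--Tate map provides $2g$ sections of $\bE/p^3\bE$. After a blow-up in the special fiber, they generate a vector bundle $\bE'\subset\bE$ that agrees with $\bE$ in characteristic zero. The two bundles then have the same Chern classes on the special fiber. On the reduced special fiber, however, $\bE'$ is pulled back from $\LG_g$, where Schubert varieties can be moved.

The modified bundle is not new. It is the bundle $\omega^{\mathrm{mod}}$ of Pilloni--Stroh \cite{ps}, who constructed it on Siegel varieties, following Scholze's work on the Hodge--Tate period map \cite{scholze}, in order to study Galois representations. The estimate behind it is due to Fargues \cite{fargues}. We repeat the construction in \S\ref{cover_section} for an arbitrary family. What we add is its application to cycles, and the converse (c)$\Rightarrow$(a).

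The converse is proven in \S\ref{converse_section} by a different method. We produce nef classes on the Lagrangian Grassmann bundle of the de Rham bundle, uniformly in $p$, and pull them back along the conjugate filtration.

\subsection{Further directions}\label{further}

We mention two questions that our results leave open.
\begin{enumerate}
\item Sharpness of Diaz's bound. Theorem \ref{curves_thm} falls short of producing a complete subvariety of $\cM_g$ of dimension $g-2$. It would do so if the cycle had no component inside the boundary (Proposition \ref{diaz_prop}), but our construction gives no control over such components.
\item The cone for a fixed prime. We do not determine the cone of effective tautological classes on $\barA_{\overline{\bF}_p}$ for a single $p$.
\end{enumerate}

\subsection{Conventions}\label{conventions}

Chow groups have rational coefficients. A class is \textit{effective} if it is a non-negative rational combination of classes of subvarieties, and \textit{pseudo-effective} if its numerical class is a limit of effective ones.

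Given a prime $p$, we write $k=\overline{\bF}_p$, $W$ for the ring of Witt vectors of $k$, $K=W[1/p]$, and $C$ for the completion of an algebraic closure of $K$. A \textit{model} is an integral scheme that is projective and flat over $W$. An \textit{alteration} is a surjective, generically finite morphism of models. A semi-abelian scheme over a model is \textit{polarized} if its fiber over the generic point is a principally polarized abelian variety. Its \textit{Hodge bundle} is the conormal bundle of the zero section.

\section{Tautological classes on moduli spaces of abelian varieties}

In this section, we collect the standard facts that we will use.

\subsection{The Lagrangian Grassmannian}

Let $\LG_g$ be the variety of Lagrangian subspaces $\Lambda$ of a symplectic vector space of dimension $2g$, and let $\cQ$ be its universal quotient bundle. Given an isotropic flag $F_1\subset\cdots\subset F_g$ and a strict partition $\mu=(g\ge\mu_1>\cdots>\mu_\ell>0)$, the \textbf{Schubert variety}
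\begin{equation*}
\Omega_\mu=\{\Lambda:\dim(\Lambda\cap F_{g+1-\mu_i})\ge i\text{ for }i=1,\ldots,\ell\}
\end{equation*}
has codimension $|\mu|$. Its class is a polynomial in the Chern classes of $\cQ$ that does not depend on the ground field, namely the $\wt{Q}$-polynomial of \cite{pr}. We write $\sigma_\mu(\cV)$ for this polynomial evaluated on a bundle $\cV$ of rank $g$.

The classes $\sigma_\mu(\cQ)$ form a basis of $\CH^*(\LG_g)$. The dual basis is given by the $\sigma_{\mu^\vee}(\cQ)$, where the parts of $\mu^\vee$ are the elements of $\{1,\ldots,g\}$ that are not parts of $\mu$. Similarly, on an ordinary Grassmannian, each Schur polynomial $s_\nu=\det(c_{\nu_i+j-i})$ of the universal quotient bundle is zero or the class of a Schubert variety.

\begin{lem}\label{kleiman}
Let $P$ be a product of ordinary and Lagrangian Grassmannians over $k$, let $\Omega\subset P$ be a subvariety, and let $\phi:Y\to P$ be a morphism from a variety. For a general translate $\Omega'$ of $\Omega$, the class $\phi^*[\Omega]\cap[Y]$ is represented by an effective cycle supported on $\phi^{-1}(\Omega')$.
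\end{lem}

\begin{proof}
By Kleiman's theorem \cite[Theorem 2(i)]{kleiman}, valid in all characteristics, $\phi^{-1}(\Omega')$ is empty or of the expected dimension. As $P$ is smooth, each of its components appears with positive multiplicity, see \cite[\S\S7.1, 8.2]{fulton}.
\end{proof}

\subsection{Toroidal compactifications}\label{toroidal_section}

Let $R=\bZ[\zeta_N,1/N]$, with fraction field $F$. By \cite{fc}, we may take $\barA$ to be smooth and projective over $R$, with geometrically connected fibers of dimension $g(g+1)/2$. It carries a semi-abelian scheme that is abelian exactly over $\cA$. We write $\bE$ for its Hodge bundle and $\sigma_\mu=\sigma_\mu(\bE)$.

\begin{thm}[\cite{vdg,ev}]\label{taut_ring}
The assignment $c_i(\cQ)\mapsto\lambda_i$ defines an injective ring homomorphism $\CH^*(\LG_g)\to\CH^*(\barA_F)$. There is a constant $c>0$ such that, if $|\mu|+|\nu|=g(g+1)/2$, then
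\begin{equation*}
\int_{\barA_F}\sigma_\mu\sigma_\nu=
\begin{cases}
c&\text{if }\nu=\mu^\vee,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
\end{thm}

In \S\ref{converse_section}, we will also need the de Rham bundle and its conjugate filtration.

\begin{thm}[{\cite[Chapter VI]{fc}, \cite{evdg}, \cite[\S6]{gk}}]\label{de_rham}
The first de Rham cohomology of the universal abelian scheme extends to a vector bundle $\cH$ of rank $2g$ on $\barA$, with a perfect alternating form. On each fiber $\barA_k$ of positive characteristic, there is a Lagrangian subbundle $\cD\subset\cH$ with
\begin{equation*}
\cH/\cD\cong\Fr^*\bE,
\end{equation*}
where $\Fr$ is the absolute Frobenius.
\end{thm}

\subsection{Specialization}

For a model $X$, the specialization map $\spe:\CH_*(X_K)\to\CH_*(X_k)$ sends $[X_K]$ to $[X_k]$. It commutes with proper pushforward and with Chern classes of vector bundles on $X$. If $X$ is smooth over $W$, it is a ring homomorphism. See \cite[\S20.3]{fulton}.

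\begin{lem}\label{specialization_lemma}
Let $f:X'\to X$ be an alteration. Let $\cV_i$ and $\cV'_i$ be vector bundles on $X$ and $X'$, respectively, such that $f^*\cV_i$ and $\cV'_i$ are isomorphic over $X'_K$. Then, for any polynomial $P$ in Chern classes,
\begin{equation*}
f_*\big(P(\cV'_1,\ldots,\cV'_r)\cap[X'_k]\big)=\deg(f)\cdot P(\cV_1,\ldots,\cV_r)\cap[X_k].
\end{equation*}
\end{lem}

\begin{proof}
The corresponding identity over $K$ is the projection formula. Apply $\spe$.
\end{proof}

\begin{lem}\label{lifting_points}
Let $X$ be a model, $U\subset X_K$ a dense open subset, and $x\in X_k$ a closed point. There are a finite extension $L/K$ and a point $\wt{x}\in X(\cO_L)$ whose generic point lies in $U$ and whose closed point is $x$.
\end{lem}

\begin{proof}
Choose a non-zero $u\in p\cO_{X,x}$ such that $\Spec\cO_{X,x}[1/u]$ maps into $U$. Let $\mathfrak{q}$ be maximal among the primes of $\cO_{X,x}$ not containing $u$. Then $\cO_{X,x}/\mathfrak{q}$ is a Noetherian local domain in which $u$ lies in every non-zero prime, so it has dimension $1$. The corresponding closed subscheme of $X$ is finite and flat over $W$, and we take its normalization.
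\end{proof}

\section{From Galois covers to the Lagrangian Grassmannian}\label{cover_section}

The goal of this section is the following.

\begin{prop}\label{key_prop}
Let $\cG$ be a polarized semi-abelian scheme of relative dimension $g$ over a model $X$, with Hodge bundle $\bE$. There exist an alteration $f:X'\to X$, a vector bundle $\bE'$ on $X'$, and a morphism
\begin{equation*}
\phi:(X'_k)_{\mathrm{red}}\to\LG_g
\end{equation*}
to the Lagrangian Grassmannian of the standard symplectic space $k^{2g}$, such that:
\begin{enumerate}[(a)]
\item $\bE'$ and $f^*\bE$ are isomorphic over $X'_K$;
\item the restriction of $\bE'$ to $(X'_k)_{\mathrm{red}}$ is $\phi^*\cQ$;
\item if the fiber of $\cG$ at a closed point $x\in X'_k$ contains $\mu_p$, then the Lagrangian $\phi(x)\subset k^{2g}$ lies in a hyperplane defined over $\bF_p$.
\end{enumerate}
\end{prop}

\subsection{The Hodge--Tate map at a point}\label{ht_point}

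Let $\Gamma$ be a $p$-divisible group over $\cO_C$, with Cartier dual $\Gamma^D$ and module of invariant differentials $\omega_\Gamma$. An element of the Tate module $T_p\Gamma^D$ is a homomorphism $\Gamma\to\mu_{p^\infty}$. Pulling back $dt/t$ defines the \textbf{Hodge--Tate map} $T_p\Gamma^D\to\omega_\Gamma$.

\begin{thm}[Fargues {\cite[Chapter II]{fargues}}, see also {\cite[\S1]{ps}}]\label{fargues_thm}
The cokernel of $T_p\Gamma^D\otimes\cO_C\to\omega_\Gamma$ is killed by $p^2$.
\end{thm}

For odd $p$, the cokernel is even killed by $p^{1/(p-1)}$, but we will not need this.

Now, let $L/K$ be finite, and let $G$ be a semi-abelian scheme over $\cO_L$ whose generic fiber is a principally polarized abelian $g$-fold. Let $T$ be the $p$-adic Tate module of $G_L$, and let $\omega$ be the Hodge bundle of $G$, tensored with $\cO_C$. The finite parts of the groups $G[p^n]$ form a $p$-divisible group $\Gamma$ over $\cO_L$ with the same invariant differentials as $G$, and $T_p\Gamma$ is a saturated submodule of $T$, see \cite[\S2]{sga7}. The Weil pairing thus gives a surjection
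\begin{equation*}
T\cong\Hom(T,\bZ_p(1))\to\Hom(T_p\Gamma,\bZ_p(1))=T_p\Gamma^D.
\end{equation*}
Composing with the Hodge--Tate map, we obtain a $\Gal(\overline{L}/L)$-equivariant map
\begin{equation*}
\HT:T\otimes\cO_C\to\omega.
\end{equation*}
Let $\omega'$ be its image. By Theorem \ref{fargues_thm}, it is a free $\cO_C$-module of rank $g$, and
\begin{equation}\label{sandwich}
p^3\omega\subset p\,\omega'.
\end{equation}

\begin{lem}\label{lagrangian_lemma}
Let $\Lambda$ be the kernel of the surjection $T\otimes k\to\omega'\otimes k$.
\begin{enumerate}[(a)]
\item $\Lambda$ is Lagrangian for the Weil pairing.
\item If $G_k$ contains $\mu_p$, then $\Lambda$ lies in a hyperplane defined over $\bF_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a generator of $\bZ_p(1)$ and a symplectic basis $t_1,\ldots,t_{2g}$ of $T$. The Galois group acts on
\begin{equation*}
\theta=\sum_{i=1}^{g}t_i\wedge t_{g+i}\in\textstyle\bigwedge^2T
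\end{equation*}
by the cyclotomic character. On the other hand, $\bigwedge^2\omega[1/p]$ is a direct sum of copies of $C$ as a Galois module. By Tate's theorem \cite[\S3.3]{tate}, $C(-1)$ has no non-zero Galois invariants, so $\theta$ maps to zero in $\bigwedge^2\omega[1/p]$. It therefore maps to zero in the submodule $\bigwedge^2\omega'$, and hence in $\bigwedge^2(\omega'\otimes k)$. This says that the annihilator of $\Lambda$ is isotropic for the dual form. As $\Lambda$ has dimension $g$, we get (a).

If $G_k$ contains $\mu_p$, then $\Gamma$ has a non-zero multiplicative part. Because $k$ is algebraically closed, $\Gamma$ then contains a copy of $\mu_{p^\infty}$. Restriction to this subgroup gives surjections $\ell:T\to T_p\Gamma^D\to\bZ_p$ and $\omega\to\cO_C\cdot dt/t$. By functoriality, the composition
\begin{equation*}
T\otimes\cO_C\to\omega'\to\cO_C\cdot dt/t
\end{equation*}
is $\ell\otimes1$. Reducing modulo the maximal ideal shows that $\Lambda\subset\ker(\ell\otimes k)$, which gives (b).
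\end{proof}

\subsection{The cover of level $p^3$}\label{level_cover}

We return to the setting of Proposition \ref{key_prop}. Let $\eta$ be the generic point of $X$, and let $H=\cG[p^3]$, a flat, quasi-finite, separated group scheme over $X$. Replace $X$ by its normalization in the Galois extension of its function field that trivializes $H_\eta$. This is an alteration. Fix a primitive $p^3$-th root of unity and a symplectic basis $e_1,\ldots,e_{2g}$ of $H_\eta$. Pairing with $e_i$ defines a character $\chi_i:H_\eta\to\mu_{p^3}$.

\begin{lem}\label{extend_characters}
Each $\chi_i$ extends to a character of $H$ over $X$.
\end{lem}

\begin{proof}
As $H$ is flat over $X$, its generic fiber is schematically dense. It therefore suffices to show that the function $\chi_i$ is regular at every point $y\in H$; the identities expressing that it is a character then persist.

Let $x\in X$ be the image of $y$, and let $\cO^h$ be the henselization of $\cO_{X,x}$, a normal domain. The finite part $H^f$ of $H_{\cO^h}$ is an open subgroup scheme, finite and flat over $\cO^h$, that contains the closed fiber. The character $\chi_i$ defines a point of the Cartier dual of $H^f$ over the fraction field of $\cO^h$. The Cartier dual is finite over $\cO^h$, so this point extends, by normality. Thus, $\chi_i$ is regular on $H^f$.

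Write $\chi_i=a/b$, with $a\in\cO_{H,y}$ and $b\in\cO_{X,x}$ non-zero. We have shown that $a\in b\,\cO_{H^f,y}$. Because $\cO_{H,y}\to\cO_{H^f,y}$ is faithfully flat, it follows that $a\in b\,\cO_{H,y}$.
\end{proof}

Multiplication by $p^3$ on $\cG$ acts on $\bE$ by the scalar $p^3$. The conormal sheaf of the zero section of $H$ is therefore $\bE/p^3\bE$, and we obtain sections
\begin{equation*}
h_i=\chi_i^*(dt/t)\in H^0(X,\bE/p^3\bE),\qquad i=1,\ldots,2g.
\end{equation*}

Let $U\subset X_K$ be a dense open subset over which $\cG$ is abelian, and over which the polarization and the $e_i$ extend. Suppose that $\wt{x}\in X(\cO_L)$ has generic point in $U$, and apply \S\ref{ht_point} to $G=\wt{x}^*\cG$. The $e_i$ give a symplectic basis of $T/p^3T$. If $t_i\in T$ lifts $e_i$, then, by construction,
\begin{equation}\label{compatibility}
\wt{x}^*h_i=\HT(t_i)\quad\text{in }\omega/p^3\omega.
\end{equation}

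\subsection{The modified Hodge bundle}

\begin{proof}[Proof of Proposition \ref{key_prop}]
We may assume that $X$ is as in \S\ref{level_cover}. Let $\cF\subset\bE$ be the pre-image of the subsheaf of $\bE/p^3\bE$ generated by the $h_i$. It is coherent, and equal to $\bE$ over $X_K$. The Grassmannian of locally free quotients of $\cF$ of rank $g$ is projective over $X$, and is isomorphic to $X_K$ over $K$. Let $X'$ be the closure of $X_K$ in it. We get an alteration $f:X'\to X$ and a universal quotient $f^*\cF\to\bE'$, for which (a) holds.

The kernel of $f^*\cF\to\bE'$ is a torsion sheaf, and $\bE'$ and $f^*\bE$ are torsion-free. Hence, $\bE'$ is the image of $f^*\cF\to f^*\bE$. In other words, $\bE'\subset f^*\bE$ is generated locally by $p^3f^*\bE$ and lifts $\wt{h}_i$ of the $h_i$.

Let $x\in X'_k$ be a closed point. By Lemma \ref{lifting_points}, we may lift it to $\wt{x}\in X'(\cO_L)$ with generic point in $U$. The map $\wt{x}^*\bE'\otimes\cO_C\to\omega$ is injective, being a map of free modules that is an isomorphism over $C$. By \eqref{compatibility} and \eqref{sandwich}, its image is $\omega'+p^3\omega=\omega'$. The fiber of $\bE'$ at $x$ is thus $\omega'\otimes k$.

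By \eqref{sandwich} again, the map of vector bundles $p^3:f^*\bE\to\bE'$ vanishes on the fiber at $x$. As $x$ was arbitrary, it vanishes on $(X'_k)_{\mathrm{red}}$. The restrictions of the $\wt{h}_i$ to $(X'_k)_{\mathrm{red}}$ are therefore independent of the choice of lifts, and glue to a map
\begin{equation*}
\cO^{2g}\to\bE'|_{(X'_k)_{\mathrm{red}}}.
\end{equation*}
By \eqref{compatibility} and \eqref{sandwich}, its fiber at $x$ is the surjection $T\otimes k\to\omega'\otimes k$, written in the basis $e_i$. Lemma \ref{lagrangian_lemma}(a) shows that the kernel is Lagrangian at every closed point. As the base is reduced, we obtain a morphism $\phi$ to $\LG_g$ satisfying (b). Finally, (c) is Lemma \ref{lagrangian_lemma}(b).
\end{proof}

\section{Effectivity of Schubert classes}\label{effective_section}

We now prove effectivity in a form that allows several semi-abelian schemes at once, as well as bundles derived from their Hodge bundles.

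\begin{defn}
Let $\bE_1,\ldots,\bE_m$ be vector bundles on a model $X$. A vector bundle $\cV$ on $X$ is \textbf{dominated} by the $\bE_j$ if, over $X_K$, it is a quotient of a finite direct sum of tensor products of the $\bE_j$.
\end{defn}

\begin{thm}\label{general_thm}
Let $\cG_1,\ldots,\cG_m$ be polarized semi-abelian schemes over a model $X$, with Hodge bundles $\bE_1,\ldots,\bE_m$. Let $\cV_1,\ldots,\cV_r$ be dominated by the $\bE_j$. Then, every class of the form
\begin{equation*}
\prod_{j=1}^{m}\sigma_{\mu^j}(\bE_j)\cdot\prod_{i=1}^{r}s_{\nu^i}(\cV_i)\cap[X_k]
\end{equation*}
is effective on $X_k$. If the first part of $\mu^1$ is the rank of $\bE_1$, then the cycle may be chosen in the locus where $\cG_1$ is an abelian variety of $p$-rank $0$.
\end{thm}

\begin{proof}
The conclusions of Proposition \ref{key_prop} are preserved under pullback by a further alteration. Applying it $m$ times, we find an alteration $f:X'\to X$, along with bundles $\bE'_j$ and morphisms $\phi_j$ for all of the $\cG_j$.

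Over $X'_K$, the bundle $f^*\cV_i$ is a quotient of a direct sum $\mathcal{T}_i$ of tensor products of the $\bE'_j$. Replacing $X'$ by the closure of the corresponding section of a Grassmann bundle of $\mathcal{T}_i$, we may assume that this quotient extends to a locally free quotient $\cV'_i$ of $\mathcal{T}_i$ on $X'$. On $(X'_k)_{\mathrm{red}}$, the $\bE'_j$ are globally generated, hence so is $\cV'_i$.

We thus have a morphism $\phi:(X'_k)_{\mathrm{red}}\to P$ to a product of Lagrangian and ordinary Grassmannians, under which the universal quotient bundles pull back to the $\bE'_j$ and the $\cV'_i$. If one of the classes $s_{\nu^i}$ vanishes on $P$, then Lemma \ref{specialization_lemma} shows that our class is zero. Otherwise, let $\Omega\subset P$ be the product of the Schubert varieties indexed by the $\mu^j$ and $\nu^i$. Write $[X'_k]=\sum m_Y[Y]$, where $Y$ ranges over the irreducible components and $m_Y>0$. By Lemma \ref{specialization_lemma}, our class equals
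\begin{equation*}
\frac{1}{\deg(f)}\sum_Ym_Y\,f_*\big(\phi^*[\Omega]\cap[Y]\big).
\end{equation*}
By Lemma \ref{kleiman}, it is represented by an effective cycle supported on $f(\phi^{-1}(\Omega'))$, for a general translate $\Omega'$.

For the last claim, note that every Lagrangian in $\Omega_{\mu^1}$ contains the line $F_1$ of the reference flag. There are only finitely many hyperplanes defined over $\bF_p$, so for a general translate, $F_1$ lies in none of them. By Proposition \ref{key_prop}(c), the fibers of $\cG_1$ over $\phi^{-1}(\Omega')$ contain no copy of $\mu_p$. They therefore have no toric part, and have $p$-rank $0$.
\end{proof}

Taking $X=\barA_W$, for any embedding $R\to W$, proves the implication (a)$\Rightarrow$(b) and the last statement of Theorem \ref{main_thm}. The implication (b)$\Rightarrow$(c) is trivial.

\begin{ex}\label{a_number_example}
Let $g=3$. By \cite{vdg,evdg}, the locus $T_2\subset\barA_k$ where the $a$-number is at least $2$ has class
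\begin{equation*}
(p-1)(p^2+1)\lambda_1\lambda_2-2(p^3-1)\lambda_3=(p-1)\big[(p^2+1)\sigma_{(2,1)}-2p\,\sigma_{(3)}\big].
\end{equation*}
Thus, an effective class in a single characteristic may have a negative Schubert coefficient. Moreover, $\sigma_{(2,1)}$ has negative degree on $T_2$, by Theorem \ref{taut_ring}. Hence, Theorem \ref{general_thm} fails for projective families over $k$ that are not assumed to lift.
\end{ex}

\section{Classes effective in infinitely many characteristics}\label{converse_section}

It remains to prove the implication (c)$\Rightarrow$(a) of Theorem \ref{main_thm}. Example \ref{a_number_example} shows that Schubert classes need not be nef in characteristic $p$. We show that they become nef after a correction of size $O(1/p)$.

\subsection{Nef classes on a Lagrangian Grassmann bundle}

Let $\pi:Y\to\barA$ be the bundle of Lagrangian subspaces of $\cH$, with universal quotient $\cQ$. A symplectic vector bundle is Zariski locally trivial, and $\CH^*(Y_F)$ is a free $\CH^*(\barA_F)$-module with basis given by the $\sigma_\mu(\cQ)$, see \cite{eg,pr}. We say that a class of codimension $d$ is \textbf{nef} if it has non-negative degree on every subvariety of dimension $d$. The classes below are basepoint free in the sense of Fulger--Lehmann \cite{fulger_lehmann}.

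\begin{prop}\label{nef_prop}
Let $\nu$ be a strict partition with parts at most $g$, and let $d=|\nu|$. There is a class
\begin{equation*}
\gamma=D\,\sigma_\nu(\cQ)+\sum_{|\mu|<d}\pi^*b_\mu\cdot\sigma_\mu(\cQ)\in\CH^d(Y_F),
\end{equation*}
with $D>0$ and $b_\mu\in\CH^{d-|\mu|}(\barA_F)$, whose specialization is nef on all but finitely many geometric closed fibers of $Y$ over $R$.
\end{prop}

\begin{proof}
Let $m=\dim\Sp_{2g}$. Let $\bP_0$ be the projective completion of the space of $2g\times2g$ matrices, and let $I\subset\LG_g\times\bP_0$ be the closure, over $F$, of
\begin{equation*}
\{(u\Lambda,u):u\in\Sp_{2g},\ \Lambda\in\Omega_\nu\}.
\end{equation*}
The group $\Sp_{2g}$ acts on $I$ on the left. The projection $I\to\LG_g$ is equivariant, so it is flat, by generic flatness.

Let $\bP\to\barA$ be the projective completion of the vector bundle $\Hom(\cO^{2g},\cH)$, and let $\xi$ be the class of an ample line bundle on $\bP$. Twisting $I$ by the torsor of symplectic frames of $\cH$ gives a closed subvariety
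\begin{equation*}
\cI_F\subset(Y\times_{\barA}\bP)_F,
\end{equation*}
whose projection $q:\cI_F\to Y_F$ is flat. We define
\begin{equation*}
\gamma=q_*(\xi^m\cap[\cI_F])\in\CH^d(Y_F).
\end{equation*}

The restriction of $\gamma$ to a fiber of $\pi$ is the pushforward of $\xi^m\cap[I]$ to $\LG_g$. A general linear subspace of $\bP_0$ of codimension $m$ meets the closure of $\Sp_{2g}$ in a non-empty finite set of points $u$, all lying in $\Sp_{2g}$. The fiber of $I$ over such a point is $u\Omega_\nu$. Therefore, $\gamma$ restricts to $D[\Omega_\nu]$ for some $D>0$. Expanding $\gamma$ in the basis $\sigma_\mu(\cQ)$, we see that it has the stated form.

Let $\cI$ be the closure of $\cI_F$ over $R$. Away from finitely many primes of $R$, it is flat over $Y$. At any other prime, $\spe(\gamma)=q_*(\xi^m\cap[\cI_k])$. For a subvariety $Z\subset Y_k$ of dimension $d$, the projection formula then gives
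\begin{equation*}
\int_{Y_k}\spe(\gamma)\cdot[Z]=\int_{\cI_k}\xi^m\cap q^*[Z].
\end{equation*}
This is non-negative, because the flat pullback $q^*[Z]$ is effective and $\xi$ is the pullback of an ample class.
\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}

Suppose that $\alpha=\sum a_\mu\sigma_\mu$ satisfies (c). Let $d$ be the dimension of $\alpha$, fix $\nu$ with $|\nu|=d$, and let $\gamma$ be as in Proposition \ref{nef_prop}. There are infinitely many $p$ with a fiber $\barA_k$ on which $\alpha$ is pseudo-effective and over which $\spe(\gamma)$ is nef.

On such a fiber, the subbundle $\cD$ of Theorem \ref{de_rham} defines a section $s:\barA_k\to Y_k$ with $s^*\cQ\cong\Fr^*\bE$. As $c_i(\Fr^*\bE)=p^i\lambda_i$, we have
\begin{equation*}
s^*\spe(\gamma)=D\,p^d\sigma_\nu+\sum_{|\mu|<d}p^{|\mu|}\spe(b_\mu)\,\sigma_\mu.
\end{equation*}
This class is nef, so it pairs non-negatively with $\alpha$. Intersection numbers are preserved by specialization. By Theorem \ref{taut_ring}, we find
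\begin{equation*}
0\le D\,c\,a_{\nu^\vee}\,p^d+\sum_{|\mu|<d}p^{|\mu|}\int_{\barA_F}b_\mu\,\sigma_\mu\,\alpha.
\end{equation*}
The right hand side is a polynomial in $p$ of degree at most $d$, whose coefficients do not depend on $p$. It is non-negative at infinitely many primes, so $a_{\nu^\vee}\ge0$. As $\nu$ was arbitrary, (a) follows. The other statements were proven in \S\ref{effective_section}. \qed

\section{Moduli spaces of curves}

\subsection{Proof of Theorem \ref{curves_thm}}

The stack $\barM_{g,W}$ is smooth and proper over $W$, with irreducible fibers and projective coarse space. By \cite[Th\'eor\`eme 16.6]{lmb}, it admits a finite surjective morphism $f:X\to\barM_{g,W}$ from a scheme, which we may take to be integral. Then $X$ is finite over the coarse space, so it is a model.

The identity component of the relative Picard scheme of the universal curve over $X$ is a polarized semi-abelian scheme. Its Hodge bundle is the pullback of the Hodge bundle of $\barM_g$. By Theorem \ref{general_thm}, the class $f^*\sigma_\mu\cap[X_k]$ is effective. As $f_*[X_k]$ is a positive multiple of $[\barM_{g,k}]$, the projection formula shows that $\sigma_\mu$ is effective.

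When $\mu=(g,g-1)$, the cycle may be chosen in the locus where the Jacobian is an abelian variety of $p$-rank $0$. This gives the second statement. \qed

\begin{rem}
The same proof applies to $\barM_{g,n}$ and to the components of the moduli spaces of admissible $G$-covers, for $G$ of order prime to $p$. In the latter case, the isotypic summands of the Hodge bundle of the source curve are dominated by that bundle. All products of Schur polynomials in these summands are therefore effective over $k$.
\end{rem}

\subsection{Complete subvarieties}

We end by making precise the gap between Theorem \ref{curves_thm} and the sharpness of Diaz's bound.

\begin{prop}\label{diaz_prop}
Let $g\ge3$, and let $Z$ be an effective cycle on $\barM_{g,k}$ of class $\lambda_g\lambda_{g-1}$. If no component of $Z$ is contained in the boundary, then $Z$ is non-zero and all of its components are complete subvarieties of $\cM_{g,k}$ of dimension $g-2$.
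\end{prop}

\begin{proof}
The class $\lambda_g\lambda_{g-1}$ pairs non-trivially with $\kappa_{g-2}$ and has zero product with the boundary divisor $\delta$, see \cite{faber}. Both facts specialize to characteristic $p$. Thus, $Z\neq0$, and $\delta\cdot A^{g-3}\cdot Z=0$ for an ample class $A$. By assumption, $\delta$ restricts to an effective Cartier divisor on each component of $Z$. The degrees of these divisors with respect to $A$ are non-negative, and a positive combination of them vanishes. Hence, all of the divisors are empty.
\end{proof}

We do not know whether a cycle satisfying the hypothesis of Proposition \ref{diaz_prop} exists for any $g\ge4$.

\end{document}
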